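\documentclass{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{How many Galactic binaries can LISA resolve? A sharp limit and a search that attains it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second Mock LISA Data Challenge recovered about 20,000 Galactic binaries, but left open how many are recoverable. Current forecasts subtract sources iteratively against a smoothed confusion noise, and are regarded as optimistic. We determine the recoverable number to leading order for a Poisson population of monochromatic binaries, in the limit where the Doppler modulation spans many frequency bins but a small fraction of the signal frequency. It is set by the global minimum of a log-determinant functional. A polynomial-time search that sweeps downward in frequency attains it with a vanishing fraction of false positives, and no method can exceed it. The number is never below the iterative forecast, and the largest resolvable source density exceeds the iterative one by a factor that grows logarithmically with the ratio of foreground to instrument noise. The results are analytic and asymptotic.
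\end{abstract}

\section{Introduction}

At millihertz frequencies, the data of the Laser Interferometer Space Antenna (LISA) will be dominated by tens of millions of Galactic white-dwarf binaries. A small minority will be identified one by one, and the others will merge into a foreground that hides other sources. The position of the boundary determines both the size of the Galactic catalog and the sensitivity of the mission. It is also the standard against which a search should be judged.

In the second Mock LISA Data Challenge \cite{mldc2}, the largest catalog listed 19,324 binaries for data set 2.1. The report noted that false dismissals could not be defined, because the number of recoverable sources was unknown, and that even the identity of a recovered source was ambiguous. Modern global fits \cite{glass,erebor,deng} handle more realistic data, but their completeness is still assessed empirically.

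Two kinds of estimate are available. The first compares the Shannon information in a frequency bin with that needed to describe a binary. This idea, due to Hellings and Phinney, led Cornish to a limit of one source per eight bins, and to the question of how closely such a limit can be approached \cite{cornish}; see also \cite{crowder}. The second is \emph{iterative subtraction} \cite{timpano,karnesis,digman}, which removes all binaries above a signal-to-noise ratio (SNR) threshold, re-estimates a smoothed noise spectrum, and repeats. Since it assumes perfect removal, it is described as an unattainable ideal \cite{karnesis} and as an optimistic upper limit \cite{cravioglio}. Most recently, Liang et al.\ \cite{liang} identified the threshold with the Occam factor of a single binary, to be compared with its SNR against the self-consistent foreground. To our knowledge, none of these estimates has been proved to be attainable or to be an upper bound.

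Here we prove matching upper and lower bounds in a limit of wide Doppler modulation, and find that iterative subtraction can stop far short of them. The reason is LISA's orbit. Suppose that the spectrum has been cleaned above some frequency. A binary just below this edge is Doppler shifted into the clean region for part of each year, where it can be identified; removing it moves the edge down. A smoothed noise spectrum hides this effect.

The mechanism is known in coding theory as threshold saturation by spatial coupling \cite{kudekar}. It lets staggered transmissions and sparse superposition codes reach capacity \cite{truhachev,barbier,hsieh}, and it has been observed numerically for Gabor sampling \cite{javanmard}. Our functional is a continuum version of the one that selects the decodable users of a multiple-access channel \cite{motahari}. Our subtraction order plays the role of rate splitting \cite{rimoldi}, and our upper bound follows the logic of the area theorem \cite{measson}. Those works use designed random codes or measurements. For LISA the waveforms are fixed by the orbit and depend on continuous parameters, so subtraction errors and correlated templates must be controlled directly.

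\section{The Galaxy: model and main result}

We measure time in units of the observation time, and write the whitened $A$ and $E$ channels as a complex signal $d(t)\in\mathbb{C}^2$, $0\le t\le1$. The inner product is $\langle f,h\rangle=\int f^\dagger h\,\rmd t$. The data are $d=z+\sum_i h_{\theta_i}$, where $z$ is circular white Gaussian noise with $\Ex|\langle f,z\rangle|^2=\|f\|^2$. The squared SNR of $h$ is then $2\|h\|^2$. The model has three ingredients:
\begin{description}
\item[Waveforms] As in Challenge 2, binaries are monochromatic. For $\theta=(u,k,a)$,
\begin{equation}
\fl h_\theta(t)=\sqrt{L\,s(u)}\;a(t)\,\varphi_\theta(t),\qquad
\varphi_\theta(t)=\rme^{2\pi\rmi Nu[t+v\,k\cdot x(t)]},\qquad L=2\ln N .
\end{equation}
Here $Nu$ is the frequency in bins, $u\in[1,u_+]$, and $v$ is the orbital speed in units of $c$. The orbit has $\dot x=(\cos\omega t,\sin\omega t)$ with $\omega>0$ fixed, and $k$ is the projection of the source direction on the ecliptic. The envelope $a(t)$ contains the amplitude, phase, orientation and antenna pattern. It lies in a fixed finite-dimensional space of smooth $\mathbb{C}^2$-valued functions; in the long-wavelength approximation \cite{cutler}, these are trigonometric polynomials.
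\item[Population] The binaries form a Poisson process with intensity
\begin{equation}
\rmd\lambda=(N/L)\,n(u)\,\rmd u\,\rmd\pi(k,a).
\end{equation}
The probability law $\pi$ has compact support that excludes $a=0$, and is invariant under $a\to\rme^{\rmi\alpha}a$. The sky distribution has a bounded density on the sphere, and may be anisotropic. The functions $n$ and $s$ are positive and continuous, $n$ is nonincreasing, and $s$ is strictly increasing. Thus binaries become rarer and louder with frequency, as they do in LISA's confusion band.
\item[Catalogs] A catalog is a list of waveforms of the form (1), computed from $d$, possibly with randomization. An entry $\hat h$ \emph{matches} a binary $h$ if $|\langle\hat h,h\rangle|\ge c_0\|\hat h\|\,\|h\|$, for a fixed $c_0\in(0,1)$.
\end{description}
There are of order $N^2=\rme^L$ distinguishable sky positions per bin, so $L$ is the leading cost, in nats, of specifying a binary. The scaling above keeps SNRs comparable to the resulting threshold $\rho_{\rm th}^2=2L$, and the foreground comparable to the instrument noise.

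Call $\xi=(k,M)$, with $M(t)=a(t)a(t)^\dagger$, the \emph{type} of a binary. Let $\mu$ be its law and $\Xi$ the compact support of $\mu$. For $A\subset\Xi$ put $M_A(t)=\int_A M(t)\,\rmd\mu$. With $n=n(u)$ and $s=s(u)$, define
\begin{eqnarray}
F_u(A)=\frac1n\int_0^1\ln\det\left[1+ns\,M_A(t)\right]\rmd t,\\
\Psi_u(\gamma)=\inf_A\left\{F_u(A)+\gamma\,\mu(A^c)\right\}.\label{eq:psi}
\end{eqnarray}
The two terms are the costs of describing the binaries in $A$ as Gaussian noise and of listing the others. The function $\Psi_u$ is concave, and lemma \ref{lem:nest} shows that $R(u)=\Psi_u'(1)$ exists for all but countably many $u$. If $A$ attains the infimum at $\gamma=1$, then $R(u)=\mu(A^c)$. Set
\begin{equation}
\mathcal N=\frac NL\int_1^{u_+}n(u)\,R(u)\,\rmd u .
\end{equation}

\begin{theorem}\label{thm}
For every $\epsilon>0$ and every sufficiently small fixed $v>0$, the following hold as $N\to\infty$.

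(a) There is a search that uses the population model and polynomially many operations in $N$, with this property. With probability tending to 1, at least $\mathcal N-\epsilon N/L$ of its entries are paired one to one with true binaries, with correlations tending to 1, and it has only $o(N/L)$ other entries.

(b) For any catalog of expected length at most $N^{1+o(1)}$, the expected number of binaries matched by some entry is at most $\mathcal N+\epsilon N/L$.
\end{theorem}

The answer does not depend on $c_0$, and part (b) holds even for catalogs that consist mostly of false positives. In this limit, therefore, the definition of source identity does not affect the count.

The theorem also describes a converged global fit. A draw from the posterior has the same joint law with $d$ as the true population, so the catalog of part (a) agrees with both. The draw therefore matches at least $\mathcal N-2\epsilon N/L$ true binaries with high probability, and it is subject to part (b).

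We now compare with iterative subtraction. We grant it perfect removal, the threshold $\rho_{\rm th}$, and a time-dependent noise model, but smooth its spectrum over many Doppler widths. At each frequency it then starts from $A=\Xi$ and repeatedly deletes the types with
\begin{equation}
q_A(\xi)=s\int_0^1\tr\left\{[1+nsM_A(t)]^{-1}M(t)\right\}\rmd t>1 .
\end{equation}
Let $R_{\rm it}(u)$ be the fraction eventually deleted.

\begin{corollary}\label{cor}
(a) $R\ge R_{\rm it}$.

(b) Suppose that $M_\Xi(t)$ is invertible for all $t$. There are positive constants $C_1,c_1,c_2$, depending only on $\mu$, such that $R_{\rm it}=0$ if $n>C_1$, however large $s$ is, while $R=1$ if $n<c_1\ln(1+c_2ns)$.

(c) Suppose that all binaries have the same SNR, with $\|a\|=1$, and that the foreground is stationary and shared equally by the channels, $M_\Xi(t)=\frac12\cdot1$. Let $\nu=n/L$ be the number of binaries per bin, and $X=ns/2$ the ratio of foreground to instrument noise. Then $R_{\rm it}$ and $R$ drop from 1 to 0 at
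\begin{equation}\label{eq:densities}
\nu_{\rm it}=\frac{4}{\rho_{\rm th}^2}\,\frac{X}{1+X}
\qquad\mbox{and}\qquad
\nu_{\rm opt}=\frac{4}{\rho_{\rm th}^2}\,\ln(1+X).
\end{equation}
\end{corollary}

\proof For disjoint $B$ and $D$,
\begin{equation}\label{eq:incr}
\fl F_u(B\cup D)-F_u(B)=\int_0^1\!\rmd\sigma\int_0^1\!\rmd t\;\tr\left\{[s^{-1}+nM_B+\sigma nM_D]^{-1}M_D\right\}.
\end{equation}
(a) Let $A$ be the current set of the iteration. Removing from any $B\subset A$ the part $D$ on which $q_A>1$ lowers $F_u(B)$ by at least $\int_Dq_A\,\rmd\mu\ge\mu(D)$. By induction, for $\gamma\le1$ the infimum (\ref{eq:psi}) may be restricted to subsets of any iterate $A$. Hence $\Psi_u(\gamma)-\gamma\mu(A^c)$ is nondecreasing for $\gamma\le1$, and $R\ge\mu(A^c)$.

(b) We have $q_\Xi\le n^{-1}\max_\xi\int\tr(M_\Xi^{-1}M)\,\rmd t=C_1/n$. Let $m_0=\min_\xi\int\tr M\,\rmd t$ and $m_1=\max_{\xi,t}\tr M(t)$. The inequality $\det(1+K)\ge1+\tr K$ for $K\succeq0$ and the concavity of the logarithm give $F_u(B)\ge\mu(B)\,(m_0/nm_1)\ln(1+nsm_1)$. If the coefficient of $\mu(B)$ exceeds 1, then $\Psi_u(\gamma)=\gamma$ near $\gamma=1$.

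(c) The eigenvalues of $M_B(t)$ lie in $[0,\frac12]$, so concavity gives $F_u(B)\ge\mu(B)F_u(\Xi)$. Thus $\Psi_u(\gamma)=\min\{\gamma,(2/n)\ln(1+X)\}$, whereas $q_\Xi=2X/[n(1+X)]$ for every type. \done

\begin{table}
\caption{\label{tab}The critical densities (\ref{eq:densities}), in binaries per bin, for equally loud sources. For illustration, the first two rows use the conventional $\rho_{\rm th}=7$ in place of the asymptotic threshold. The ratio does not depend on this choice.}
\begin{indented}
\item[]\begin{tabular}{@{}l|rrr}
\br
Foreground/instrument noise $X$ & 1 & 10 & 100\\
\mr
$\nu_{\rm it}$ & 0.041 & 0.074 & 0.081\\
$\nu_{\rm opt}$ & 0.057 & 0.196 & 0.377\\
$\nu_{\rm opt}/\nu_{\rm it}$ & 1.39 & 2.64 & 4.66\\
\br
\end{tabular}
\end{indented}
\end{table}

Table \ref{tab} shows the size of the effect. Altogether, iterative subtraction saturates at a fixed density as the instrument becomes quieter, while the true limit keeps growing.

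\section{The subtraction front: SNR at the edge of the cleaned band}

Partition $\Xi$ into finitely many small cells, each of positive measure and with a boundary of measure zero. Consider the minimization (\ref{eq:psi}) over unions of cells.

\begin{lemma}\label{lem:nest}
There is a largest minimizer $A(u,\gamma)$, and it shrinks as $u$ grows. For all but countably many $u$, the derivative $R(u)$ exists, and $\mu(A(u,\gamma)^c)\to R(u)$ as $\gamma\to1$ and the cell diameters tend to zero.
\end{lemma}

\proof We use the standard comparison argument for submodular functions \cite{topkis}. The increment (\ref{eq:incr}) decreases as $B$ grows. For $u'>u$, it is at least $1+\beta$ times larger at $u'$ than at $u$, for some $\beta(u,u')>0$; for $u'=u$ take $\beta=0$. Let $A$ and $A'$ be minimizers at $(u,\gamma)$ and $(u',\gamma')$, with $\gamma'\le(1+\beta)\gamma$. Then
\[
F_u(A\cup A')-F_u(A)\le\frac{F_{u'}(A')-F_{u'}(A\cap A')}{1+\beta}\le\gamma\,\mu(A'\setminus A),
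\]
so $A\cup A'$ is a minimizer at $(u,\gamma)$. Hence a largest minimizer exists, and $A(u',\gamma')\subset A(u,\gamma)$.

Every measurable set is approximated in measure by unions of small cells, so the restricted minimum converges to $\Psi_u$. The number $\mu(A(u,\gamma)^c)$ is a supergradient of the restricted minimum, and limits of supergradients of converging concave functions are supergradients of the limit. Taking $\gamma<1<\gamma'$ above shows that every supergradient of $\Psi_u$ at 1 is at most every supergradient of $\Psi_{u'}$ at 1. These ordered intervals reduce to points for all but countably many $u$. \done

Now fix a reference frequency, and with it $n$, $s$ and $F$. Fix unions of cells $A_0\subset A_1$. The types in $A_0$ stay in the data, and those in $A_1\setminus A_0$ are subtracted in decreasing order of their \emph{key}
\[
y-\tau(\xi),\qquad y=v^{-1}\ln u,
\]
where the offset $\tau$ is constant on each cell. At time $t$, a binary is observed at logarithmic frequency $y+k\cdot\dot x(t)+O(v)$. When the subtraction has reached key $\kappa$, we therefore expect the noise matrix at logarithmic frequency $\kappa+Y$ to be
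\begin{equation}
\fl S(t,Y)=1+nsM_{A_0}(t)+ns\int_{A_1\setminus A_0}M(t)\,\ind[Y\le\tau(\xi)+k\cdot\dot x(t)]\,\rmd\mu .
\end{equation}
A binary at this front should have squared SNR $2Lq(\xi)$, where
\begin{equation}
q(\xi)=s\int_0^1\tr\left\{S(t,\tau(\xi)+k\cdot\dot x(t))^{-1}M(t)\right\}\rmd t .
\end{equation}
We take these formulas as definitions; lemma \ref{lem:test} connects them to the data.

The projection of a bounded sky density on any axis has a bounded density. Hence $S$ is Lipschitz in $(t,Y)$, uniformly in $\tau$. Given a slack $g>0$, we can therefore make the cells so small that $q$ varies by less than $g/2$ on each, for all offsets and reference frequencies.

\begin{lemma}\label{lem:front}
(i) For any offsets, $\int_{A_1\setminus A_0}q\,\rmd\mu=F(A_1)-F(A_0)$.

(ii) If $A_0=A(u,1+2g)$ and $A_1=\Xi$, there are offsets $\tau\ge0$ with $q\ge1+g/2$ on $A_1\setminus A_0$.

(iii) If $A_0=\emptyset$ and $A_1=A(u,1-2g)$, there are offsets with $q\le1-g/2$ on $A_1$.
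\end{lemma}

\proof Define
\[
\fl\Phi(\tau)=\int\rmd Y\left\{\frac1n\int_0^1\ln\det S(t,Y)\,\rmd t-F(A_1)\ind[Y<0]-F(A_0)\ind[Y\ge0]\right\}.
\]
Let $m_e(t,\cdot)$ be the bounded density of $k\cdot\dot x(t)$ under the matrix measure $M(t)\,\rmd\mu$ restricted to a cell $e$. Then $\partial S/\partial\tau_e=ns\,m_e(t,Y-\tau_e)$ almost everywhere, so $\partial\Phi/\partial\tau_e=\int_eq\,\rmd\mu$. Adding a constant to all offsets translates $S$ in $Y$, and changes $\Phi$ by that constant times $F(A_1)-F(A_0)$. This proves (i).

Put $B_Y=A_0\cup\{\tau\ge Y\}$. Since $|k\cdot\dot x|\le1$, the first term in the braces lies between $F(B_{Y+1})$ and $F(B_{Y-1})$. Replacing it by $F(B_Y)$ thus changes $\Phi$ by at most $F(\Xi)$.

In case (ii), the minimality of $A_0$ gives $F(B_Y)-F(A_0)\ge(1+2g)\mu(B_Y\setminus A_0)$. Hence $\Phi\ge(1+2g)\int\tau\,\rmd\mu-F(\Xi)$ for $\tau\ge0$, and $\Phi-(1+g)\int\tau\,\rmd\mu$ attains a minimum on $\tau\ge0$. There all its partial derivatives are nonnegative, so each cell average of $q$ is at least $1+g$.

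In case (iii), $F(A_1)-F(B_Y)\le(1-2g)\mu(A_1\setminus B_Y)$. Hence $\Phi-(1-g)\int\tau\,\rmd\mu\ge g\int|\tau|\,\rmd\mu-F(\Xi)$ for $\tau\le0$. At the minimum on $\tau\le0$, each cell average of $q$ is at most $1-g$. \done

We choose parameters in the following order. First we fix $g$ and the cells. Next we divide $[1,u_+]$ into bands of equal width $\zeta$, use the lower edge $u_0$ of each band as its reference frequency, and take the offsets of lemma \ref{lem:front}. By lemma \ref{lem:nest}, dominated convergence and monotonicity in $u$, we can arrange that for both signs
\begin{equation}\label{eq:count}
\left|\sum_{\rm bands}\mu(A(u_0,1\pm2g)^c)\int_{\rm band}n\,\rmd u-\int nR\,\rmd u\right|<\epsilon/2 .
\end{equation}
Then we take $v$ small, and finally let $N\to\infty$. Below, $C$ and $c$ are positive constants independent of $N$. The symbol $\eta$ denotes quantities that can be made arbitrarily small, independently of $N$, by decreasing $\zeta$, then $v$, and the tolerance $\delta$ of the next section.

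\section{Single templates: overlaps and false alarms}

Define the Doppler distance $\dist(\theta,\theta')=N|u-u'|+Nv|uk-u'k'|$, and call $\theta$ and $\theta'$ \emph{neighbors} if it is at most $L^6$. We need three elementary facts:
\begin{description}
\item[Decay] The phase of $\bar\varphi_\theta\varphi_{\theta'}$ is a linear function plus a sinusoid. On each of boundedly many intervals, one of its first three derivatives is at least $c\,\dist(\theta,\theta')$ in modulus. Van der Corput's lemma \cite{stein} gives, for $b$ of bounded variation,
\begin{equation}\label{eq:decay}
\left|\int b\,\bar\varphi_\theta\varphi_{\theta'}\,\rmd t\right|\le C\|b\|_{\rm BV}\,[1+\dist(\theta,\theta')]^{-1/3}.
\end{equation}
\item[Isolation] The sky region that projects into a disk of radius $\varrho$ has area $O(\varrho^{3/2})$, and $O(\varrho^2)$ away from the ecliptic. Hence
\begin{equation}\label{eq:ball}
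\fl\lambda\{\theta':\dist(\theta,\theta')\le2L^6\}\le\cases{N^{-3/2+o(1)}&for all $\theta$,\\ N^{-2+o(1)}&if $|k|\le1-\zeta$.\\}
\end{equation}
\item[Parseval] An overlap with $a'\varphi_{\theta'}$ is a Fourier transform in the variable $\sigma_{k'}=t+vk'\cdot x(t)$. So for any $f$,
\begin{equation}\label{eq:parseval}
\int|\langle f,a'\varphi_{\theta'}\rangle|^2\,N\rmd u'\le(1+Cv)\int_0^1|f^\dagger a'|^2\,\rmd t .
\end{equation}
\end{description}
We also use the Mecke formula \cite{last}: the expectation of a sum over the points of a Poisson process is the $\lambda$-integral of the expected summand, computed with that point added to the process.

Divide the observation into $J=\lceil1/\delta\rceil$ equal segments. Let $P_\theta$ be the orthogonal projection on the functions $b\varphi_\theta$ with $b(t)\in\mathbb{C}^2$ constant on each segment. We test a template against a residual $r$ through $\|P_\theta(r-h_\theta)\|$, in the spirit of the $\chi^2$ test of \cite{allen}. The test requires the signal to be present in every segment, including the quiet ones.

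\begin{lemma}\label{lem:test}
Let $r$ be the noise plus the binaries in a fixed set $U$ of frequencies and types, and let $r^\theta$ be $r$ without the neighbors of $\theta$. For fixed $\delta$ and large $N$, uniformly in $\theta$:

(i) $\Pr(\|P_\theta r^\theta\|>\delta\sqrt L)\le N^{-c}$, with $c=c(\delta)>0$.

(ii) Consider a front with reference frequency $u_0$. Suppose that $U$ contains only types in $A_0$, and types in $A_1\setminus A_0$ with key at most $\kappa$. Let $\theta$ have type $\xi\in A_1\setminus A_0$, key at least $\kappa-\zeta$, and $|u-u_0|\le2\zeta$. Then
\[
\Pr\left(\|P_\theta(r^\theta-h_\theta)\|\le4\delta\sqrt L\right)\le\rme^{-L[q(\xi)-\eta]} .
\]
\end{lemma}

\proof Let $b$ be a bounded step function on the segments. For a non-neighbor $\theta'$, (\ref{eq:decay}) gives $\sqrt L\,|\langle b\varphi_\theta,h_{\theta'}\rangle|=O(1/L)$. Averaging over the phase of $\theta'$ produces the Bessel function $I_0(2p)=1+p^2+O(p^4)$. The Poisson exponential formula then yields
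\begin{eqnarray}
\ln\Ex\exp\left(2\sqrt L\,{\rm Re}\langle b\varphi_\theta,r^\theta\rangle\right)\le[1+o(1)]\,L\,Q(b),\label{eq:mgf}\\
Q(b)=\|b\|^2+\int_U|\langle b\varphi_\theta,h_{\theta'}\rangle|^2\,\rmd\lambda(\theta').\nonumber
\end{eqnarray}
By (\ref{eq:parseval}), $Q(b)\le C\|b\|^2$. Chernoff's bound for each of the $4J$ real coordinates of $P_\theta r^\theta$ proves (i).

For (ii) we bound $Q$ more precisely. Frequencies with $|u'-u|>\zeta$ contribute $O(1/N)$, by integration by parts. For the others, $ns$ is within $\eta$ of its reference value. For types in $A_0$ we apply (\ref{eq:parseval}) directly.

A type $\xi'\in A_1\setminus A_0$ occurs only at frequencies $u'\le u_*$, where $v^{-1}\ln u_*=\kappa+\tau(\xi')$. The times at which $u\dot\sigma_k/\dot\sigma_{k'}>u_*+v^2$ form boundedly many intervals, and on them the phase of the overlap is not stationary. They contribute $O(1/[N(u_*+v^2-u')])$ to the overlap, and the square of this has integral $O(1/N)$ against $N\rmd u'$. We apply (\ref{eq:parseval}) to the remaining times. At those times, taking logarithms gives
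\[
\tau(\xi)+k\cdot\dot x-\zeta-Cv\le\tau(\xi')+k'\cdot\dot x .
\]
Write $S_\theta(t)=S(t,\tau(\xi)+k\cdot\dot x(t))$. Summing over types, and using the Lipschitz property of $S$, we obtain $Q(b)\le\int b^\dagger S_\theta b\,\rmd t+\eta\sup|b|^2+o(1)$.

Now let $b$ be the segment average of the Lipschitz function $\sqrt s\,S_\theta^{-1}a$. Then $Q(b)\le q+\eta$. The event in (ii) implies $2\sqrt L\,{\rm Re}\langle b\varphi_\theta,r^\theta\rangle\ge L(2q-\eta)$, and Markov's inequality with (\ref{eq:mgf}) completes the proof. \done

The next lemma prevents subtraction errors from adding coherently. Its first part adapts the argument for random subdictionaries in \cite{tropp08}.

\begin{lemma}\label{lem:gram}
(i) The Gram matrix $\Gamma$ of the carriers $\varphi_i$ of all true binaries satisfies $\Ex\|\Gamma\|\le C$.

(ii) Suppose that carriers $\varphi_i$ and weights $w_i\ge0$ satisfy $\sum_iw_i\varphi_i\varphi_i^\dagger\preceq B$ as operators. Then for all functions $f$ and $b_i$, which may depend on the data,
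\[
\fl\sum_iw_i\|P_if\|^2\le JB\|f\|^2,\qquad
\Big\|\sum_iw_ib_i\varphi_i\Big\|^2\le4B\sum_iw_i\|b_i\|_{C^1}^2 .
\]
\end{lemma}

\proof (i) Color the binaries at random with two colors, which gives two independent Poisson processes. Let $H$ be the matrix of overlaps between the two colors, with columns $H_j$. Averaging over colorings gives $\Ex\|\Gamma-1\|\le4\Ex\|H\|$. For independent positive semidefinite $p\times p$ matrices $T_j$, one has \cite{tropp15}
\[
\Ex\Big\|\sum_jT_j\Big\|\le2\Big\|\sum_j\Ex T_j\Big\|+C\ln(2p)\,\Ex\max_j\|T_j\| .
\]
Apply this to $T_j=H_jH_j^\dagger$, conditionally on the first color and on the number of binaries of the second. By (\ref{eq:parseval}), the first term has expectation at most $(C/L)\Ex\|\Gamma\|$.

In the second term, $p\le N$ except with exponentially small probability. By (\ref{eq:ball}), neighboring pairs contribute $N^{-1/2+o(1)}$ in expectation. The rest of $\|H_j\|^2$ is a Poisson sum $Z_j$, with mean at most $C/L$ and terms at most $CL^{-4}$. Thus $\Ex\,\rme^{L^3Z_j}\le\rme^{CL^2}$, and Jensen's inequality gives $\Ex\max_jZ_j\le L^{-3}(\ln N+CL^2)\le C/L$. Therefore $(\Ex\|\Gamma-1\|)^2\le C+(C/L)\Ex\|\Gamma\|$, which proves (i).

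(ii) For the first inequality, apply the hypothesis to each segment and channel of $f$. For the second, the hypothesis gives $\|\sum w_i\alpha_i\varphi_i\|^2\le B\sum w_i|\alpha_i|^2$ for constants $\alpha_i$. Write $b_i(t)=b_i(0)+\int_0^1\ind[t>t']\,\dot b_i(t')\,\rmd t'$ and use the triangle inequality. \done

\section{The sweep: proof of theorem \ref{thm}(a)}

We process the bands from the highest to the lowest, using the front of lemma \ref{lem:front}(ii) in each. Let a band be $y_-\le y\le y_+$. We lower $\kappa$ in steps of $\zeta$, from $y_+$ to below $y_--\max\tau$. Each step defines a \emph{layer}: the frequencies and types, not in an earlier layer, with type outside $A_0$ and key in $(\kappa-\zeta,\kappa]$.

The sweep of a band exhausts the types outside its $A_0$ at all $y\ge y_-$. Indeed, $A_0$ shrinks with frequency by lemma \ref{lem:nest}, so those above $y_+$ belong to earlier layers. Since $\tau\ge0$, these include all keys above $y_+$. For small $v$, each layer thus satisfies the hypotheses of lemma \ref{lem:test}(ii), with $U$ the complement of the earlier layers. The number of layers is independent of $N$, and their boundaries have measure zero. By (\ref{eq:count}), they contain at least $\mathcal N-\epsilon N/2L$ binaries in expectation, and the Poisson fluctuations are $o(N/L)$.

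Take a template bank of spacing $1/L$ in the metric $\dist+\|a-a'\|_{C^1}$ on the support of $\lambda$. It has $N^{3+o(1)}$ members. Starting from $\hat r_1=d$, we treat layer $j$ in four steps:
\begin{description}
\item[Screen] The \emph{candidates} are the templates in the layer that satisfy $\|P_\theta(\hat r_j-h_\theta)\|\le3\delta\sqrt L$.
\item[Weigh] Maximize $\sum w_\theta$ over weights $w_\theta\ge0$ on the candidates, under two constraints: $\sum w_\theta\varphi_\theta\varphi_\theta^\dagger\preceq1/\delta$, and the total weight within Doppler distance $L$ of any candidate is at most 1.
\item[Subtract] Set $\hat r_{j+1}=\hat r_j-\sum w_\theta h_\theta$.
\item[List] Call a candidate \emph{heavy} if the candidates within $\sqrt{\delta L}$ of it, in waveform norm, have total weight above $1/2$. Add to the catalog a maximal family of heavy candidates whose waveforms are more than $3\sqrt{\delta L}$ apart.
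\end{description}
The second step is a semidefinite program in the Gram matrix of the candidates, and it suffices to solve it to additive accuracy 1. The cost is therefore polynomial in $N$.

Let $r_j$ be $d$ minus the true signals of the earlier layers. We prove by induction that $\|\hat r_j-r_j\|^2=o(N)$ in probability. Assume this for $j$, and fix a small $\delta$. In this section $o(\cdot)$ is meant in probability, and $\eta_\delta$ denotes quantities that vanish with $\delta$ at fixed $\zeta$ and $v$.

\emph{Stray candidates.} Call a binary $i$ of $r_j$ \emph{regular} if no other binary is within distance $2L^6$, and if $\|P_\theta(r_j-h_i)\|\le\delta\sqrt L$ for each of its $L^{O(1)}$ neighbors $\theta$ in the bank. By the Mecke formula, (\ref{eq:ball}) and lemma \ref{lem:test}(i), the expected number of irregular binaries is at most $N^{1-c}$. Call a candidate \emph{stray} in any of three cases:
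\begin{enumerate}
\item $\|P_\theta(\hat r_j-r_j)\|>\delta\sqrt L$. By lemma \ref{lem:gram}(ii), such candidates have total weight at most $J\|\hat r_j-r_j\|^2/(\delta^3L)=o(N/L)$.
\item The first case fails, and $\theta$ has no neighbor among the binaries of $r_j$. Then $\|P_\theta(r_j^\theta-h_\theta)\|\le4\delta\sqrt L$. By lemmas \ref{lem:front}(ii) and \ref{lem:test}(ii), the expected number of these is at most $N^{3+o(1)}\rme^{-(1+g/4)L}=o(N/L)$.
\item $\theta$ is a neighbor of an irregular binary. There are $o(N/L)$ of these.
\end{enumerate}
Since $w_\theta\le1$, the total stray weight is $o(N/L)$.

\emph{Attached candidates.} Any other candidate is the neighbor of exactly one regular binary $i$, and we say that it is attached to $i$. It satisfies $\|P_\theta(h_\theta-h_i)\|\le5\delta\sqrt L$. Hence $|\langle P_\theta h_\theta,h_i\rangle|\ge cL$, and (\ref{eq:decay}) gives $\dist(\theta,\theta_i)\le C$, with $C$ independent of $\delta$. The difference $h_\theta-h_i$, divided by $\sqrt L$ and by either carrier, is then bounded in $C^2$. Its part outside the range of $P_\theta$ has norm at most $C/J$. By interpolation between $L^2$ and $C^2$,
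\begin{equation}\label{eq:close}
\|h_\theta-h_i\|\le C\delta\sqrt L,\qquad\|(h_\theta-h_i)\bar\varphi_i\|_{C^1}\le\eta_\delta\sqrt L .
\end{equation}
In particular, the frequency and type of $i$ are within $\eta_\delta+o(1)$ of the layer. At most $\eta_\delta N/L$ such binaries lie outside it, with probability tending to 1. The total weight $W_i$ attached to $i$ is at most 1, by the second constraint.

\emph{Completeness.} Consider the templates nearest to the regular binaries of the layer. By the second inequality of lemma \ref{lem:gram}(ii), their carriers satisfy $\sum\varphi\varphi^\dagger\preceq C\|\Gamma\|$. By lemma \ref{lem:gram}(i), this is at most $1/\delta$ except with probability $C\delta$. On that event only $o(N/L)$ of these templates satisfy the inequality in case (i), and only $o(N/L)$ fall outside the layer. All the others are candidates, and unit weights on them are feasible. So $\sum w_\theta$ is at least the number of binaries in the layer, minus $o(N/L)$. Let $\chi_i=1$ if binary $i$ is in the layer, and $\chi_i=0$ otherwise. We conclude that
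\begin{equation}\label{eq:weights}
\sum_i|W_i-\chi_i|\le\eta_\delta N/L .
\end{equation}

\emph{Subtraction error.} We can write
\[
\sum_\theta w_\theta h_\theta-\sum_i\chi_ih_i=\sqrt L\sum_ib_i\varphi_i+\sum_{\rm stray}w_\theta h_\theta,
\]
where $\|b_i\|_{C^1}\le\eta_\delta W_i+C|W_i-\chi_i|$ by (\ref{eq:close}). By lemma \ref{lem:gram}(ii) and (\ref{eq:weights}), the squared norm of this error is at most $\eta_\delta\|\Gamma\|N+o(N)$.

\emph{Catalog entries.} The balls of radius $\sqrt{\delta L}$ around the new entries are disjoint, and each has weight above $1/2$. So only $o(N/L)$ of them contain stray candidates alone. Every other entry is within $(\sqrt\delta+C\delta)\sqrt L$ of a binary with $W_i>0$, and no two entries are that close to the same binary. Conversely, a binary with $W_i>1/2$ has a heavy candidate, and hence an entry within $4\sqrt{\delta L}$. Distinct regular binaries are nearly orthogonal, so they cannot share an entry. By (\ref{eq:weights}), the new entries and the binaries of the layer are paired one to one, with at most $\eta_\delta N/L$ exceptions.

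These bounds hold for every small fixed $\delta$, with probability at least $1-C\delta-o(1)$. We may therefore let $\delta=\delta_j(N)$ tend to zero sufficiently slowly, keeping $\delta\ge1/L$. This closes the induction and proves part (a). \done

\section{Arbitrary catalogs: proof of theorem \ref{thm}(b)}

Fix a band, put $A=A(u_0,1-2g)$, and let $U$ be the set of parameters in the band with type in $A$. By (\ref{eq:count}), it suffices to show that few binaries in $U$ can be matched. Let $\mathcal I$ be the mutual information between these binaries and $d$, given all the others. We bound it in two ways. The front of lemma \ref{lem:front}(iii) will account for all of $\mathcal I$ without identifying any binary, which leaves no information for a catalog.

\emph{Upper bound.} Expand the data in the Fourier basis of each of the $J$ segments, whose frequencies are spaced by $J$ bins. The noise is independent between modes, and the Gaussian law maximizes entropy. Hence $\mathcal I\le\sum\ln\det(1+K)$, where $K$ is the $2\times2$ covariance of the signal from $U$ in a mode. By (\ref{eq:parseval}), $K$ is at most $(1+\eta)ns$ times the segment average of $M_A$. Each segment has $N(\zeta+O(v))/J$ modes whose frequency is within $2vu_+N$ bins of the band. By integration by parts, the other modes have $\sum\tr K=O(1)$. Thus
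\begin{equation}\label{eq:upper}
\mathcal I\le N\zeta\,[\,nF(A)+\eta\,]+CvN+o(N).
\end{equation}

\emph{Lower bound.} Cut $U$ into layers of width $\zeta$ in the key, in decreasing order. Let $\Pi_j$ be the set of binaries in layer $j$. Let $\mathcal D_j$ consist of $d$, the binaries outside $U$, the earlier layers, and any randomness used by the catalog. By independence and the chain rule, $\mathcal I=\sum_jI(\Pi_j;\mathcal D_j)$. Both the catalog and the residual $r_j$, obtained by subtracting the known binaries, are functions of $\mathcal D_j$.

The Donsker--Varadhan inequality states that $D(P\|P')\ge\Ex_Pf-\ln\Ex_{P'}\rme^f$. Apply it to the posterior and the Poisson prior of $\Pi_j$. For any bounded function $\psi_\theta(\mathcal D_j)$, it gives
\begin{equation}\label{eq:dv}
I(\Pi_j;\mathcal D_j)\ge\Ex\sum_{\theta\in\Pi_j}\psi_\theta-\int_{{\rm layer}\ j}\Ex\left(\rme^{\psi_\theta}-1\right)\rmd\lambda .
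\end{equation}
Say that $\theta$ \emph{passes} if $\|P_\theta(r_j-h_\theta)\|\le4\delta\sqrt L$, and let $\eta_0>0$ be the value of $\eta$ in lemma \ref{lem:test}(ii). We take $\psi_\theta=0$ if $|k|>1-\zeta$, and otherwise
\[
\fl\psi_\theta=L\max\left\{(q(\xi)-2\eta_0)\,\ind[\theta\mbox{ passes}],\;(1-\eta_0)\,\ind[\theta\mbox{ is matched by an entry}]\right\}.
\]

The last term of (\ref{eq:dv}) is $o(N)$. Indeed, by lemma \ref{lem:test}(ii) and (\ref{eq:ball}), $\theta$ passes with probability at most $\rme^{-L(q-\eta_0)}+\rme^{-L+o(L)}$. Since $q\le1-g/2$, passing contributes $o(1)$ to $\Ex(\rme^{\psi_\theta}-1)$. By (\ref{eq:decay}), a matched $\theta$ is within a bounded Doppler distance of an entry. By (\ref{eq:ball}), matching therefore contributes at most $\rme^{(1-\eta_0)L}N^{1+o(1)}N^{-2+o(1)}=o(N)$ to the integral.

For the first term we use the Mecke formula. A binary added at $\theta$ passes with probability $1-o(1)$, by lemma \ref{lem:test}(i) and (\ref{eq:ball}). Let $p_\theta$ be the probability that it is matched. If $|k|\le1-\zeta$, the expectation of $\psi_\theta$ is at least $L[q-2\eta_0+(1-q)p_\theta-o(1)]$. The excluded strip along the ecliptic holds a fraction $O(\sqrt\zeta)$ of the binaries. We sum over layers, and use $1-q\ge g/2$ and lemma \ref{lem:front}(i), to get
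\begin{equation}\label{eq:lower}
\mathcal I\ge N\zeta\,[\,nF(A)-\eta\,]+\frac{gL}{2}\int_Up_\theta\,\rmd\lambda-o(N).
\end{equation}

The integral in (\ref{eq:lower}) is the expected number of matched binaries in $U$. Compare with (\ref{eq:upper}), and sum over the $O(1/\zeta)$ bands. The total is at most $(C/g)(\eta+v/\zeta)N/L+o(N/L)$, which is below $\epsilon N/2L$ for our choice of parameters. By (\ref{eq:count}), the expected number of binaries outside the sets $U$ is at most $\mathcal N+\epsilon N/2L$. This proves part (b). \done

\section{Conclusion}

In the limit studied here, the question left open by Challenge 2 has an exact answer. The number of recoverable binaries is $\mathcal N$, whatever correlation threshold is used to define a match, and it can be reached in polynomial time. It is set by a comparison between whole subpopulations, through (\ref{eq:psi}). Testing each binary against a smoothed self-consistent foreground can give a much smaller number, so iterative subtraction is not an upper limit in general.

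The theorem does not supply a count for data set 2.1, and we have run no simulations. LISA's speed $v\simeq10^{-4}$ is very small, but its Doppler half-width $Nuv$ is only about 20 bins at 3 mHz for two years of data, and the terms we neglect decay only logarithmically. We have assumed known instrument noise, bounded amplitudes, no frequency drift, and a distribution of types that does not depend on frequency. We expect a broad amplitude distribution to give a smaller gain than table \ref{tab} shows. The semidefinite program establishes tractability, but is not a practical pipeline.

Two tests on existing challenge data suggest themselves. Iterative subtraction can be rerun with a noise model that resolves the Doppler width in time and frequency, to see whether a front forms and travels. Global fits can be initialized by a downward sweep, with the offsets of lemma \ref{lem:front}. The offsets and the segmented test may both matter here, since plain subtraction in order of frequency has been found to perform poorly \cite{slice}.

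\section*{References}

\begin{thebibliography}{99}
\bibitem{mldc2} Babak S et al.\ 2008 ``Report on the second Mock LISA Data Challenge'' \textit{Class. Quant. Grav.} \textbf{25} 114037
\bibitem{glass} Littenberg T B and Cornish N J 2023 \textit{Phys. Rev.} D \textbf{107} 063004
\bibitem{erebor} Katz M L, Karnesis N, Korsakova N, Gair J R and Stergioulas N 2025 \textit{Phys. Rev.} D \textbf{111} 024060
\bibitem{deng} Deng S et al.\ 2025 \textit{Preprint} arXiv:2501.10277
\bibitem{cornish} Cornish N J 2003 \textit{Preprint} gr-qc/0304020
\bibitem{crowder} Crowder J and Cornish N J 2004 \textit{Preprint} gr-qc/0404129
\bibitem{timpano} Timpano S E, Rubbo L J and Cornish N J 2006 \textit{Phys. Rev.} D \textbf{73} 122001
\bibitem{karnesis} Karnesis N, Babak S, Pieroni M, Cornish N and Littenberg T 2021 \textit{Phys. Rev.} D \textbf{104} 043019
\bibitem{digman} Digman M C and Cornish N J 2022 \textit{Astrophys. J.} \textbf{940} 10
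\bibitem{cravioglio} Cravioglio A E and Renzini A I 2026 \textit{Preprint} arXiv:2611.16611
\bibitem{liang} Liang B et al.\ 2026 \textit{Preprint} arXiv:2611.32800
\bibitem{kudekar} Kudekar S, Richardson T and Urbanke R 2011 \textit{IEEE Trans. Inf. Theory} \textbf{57} 803
\bibitem{truhachev} Truhachev D and Schlegel C 2012 \textit{Preprint} arXiv:1209.5785
\bibitem{barbier} Barbier J, Dia M and Macris N 2016 \textit{Preprint} arXiv:1603.01817
\bibitem{hsieh} Hsieh K, Rush C and Venkataramanan R 2021 \textit{Preprint} arXiv:2102.04730
\bibitem{javanmard} Javanmard A and Montanari A 2012 \textit{Preprint} arXiv:1202.2525
\bibitem{motahari} Motahari A S and Khandani A K 2007 \textit{Preprint} arXiv:0711.3176
\bibitem{rimoldi} Rimoldi B and Urbanke R 1996 \textit{IEEE Trans. Inf. Theory} \textbf{42} 364
\bibitem{measson} M\'easson C, Montanari A and Urbanke R 2008 \textit{IEEE Trans. Inf. Theory} \textbf{54} 5277
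\bibitem{cutler} Cutler C 1998 \textit{Phys. Rev.} D \textbf{57} 7089
\bibitem{topkis} Topkis D M 1978 \textit{Oper. Res.} \textbf{26} 305
\bibitem{stein} Stein E M 1993 \textit{Harmonic Analysis} (Princeton: Princeton University Press) ch VIII
\bibitem{last} Last G and Penrose M 2017 \textit{Lectures on the Poisson Process} (Cambridge: Cambridge University Press)
\bibitem{allen} Allen B 2005 \textit{Phys. Rev.} D \textbf{71} 062001
\bibitem{tropp08} Tropp J A 2008 \textit{Appl. Comput. Harmon. Anal.} \textbf{25} 1
\bibitem{tropp15} Tropp J A 2015 \textit{Preprint} arXiv:1506.04711, section 5
\bibitem{slice} Rubbo L J, Cornish N J and Hellings R W 2006 \textit{Preprint} gr-qc/0608112
\end{thebibliography}

\end{document}
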